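\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\title[A sharp Bogomolov bound for H\'enon maps]{A sharp lower bound on the canonical height of plane curves for H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\Q{\mathbb{Q}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\A{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\KK{\mathcal{K}}
\newcommand\Lb{\overline{L}}
\newcommand\hh{\hat{h}}
\newcommand\eps{\varepsilon}
\newcommand\ddc{dd^c}
\newcommand{\supp}{\operatorname{supp}}
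\newcommand{\ess}{\operatorname{ess}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
Let $f$ be a H\'enon map over a number field. We prove that the essential minimum of its canonical height on an irreducible plane curve of degree $D$ is at least $c(f)/D$, unless the curve is fixed by an involution reversing an iterate of $f$. The dependence on $D$ is optimal. We deduce that a curve without such a symmetry contains $O(D^2\log 2D)$ periodic points, which is sharp up to the logarithm, and that the Mahler measure attached to $f$ has a gap of Lehmer type.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $K\subset\Qb\subset\CC$ be a number field and let $f\colon\A^2\to\A^2$ be a H\'enon map over $K$, that is,
\[
 f=H_\ell\circ\dots\circ H_1,\qquad H_i(x,y)=(y,\,p_i(y)-J_ix),\qquad \deg p_i\ge2,\quad J_i\ne0 .
\]
Its degree is $d=\prod_i\deg p_i$. Every automorphism of $\A^2_{\Qb}$ of dynamical degree greater than one is conjugate to such a map \cite{FM}. If $h$ denotes the Weil height, the canonical height of $f$ is
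\[
 \hh=\hh^++\hh^-,\qquad \hh^\pm=\lim_{n\to\infty}d^{-n}\,h\circ f^{\pm n}.
\]
It vanishes exactly at the periodic points \cite{Ka}. By a \emph{curve} we mean an irreducible closed curve $C\subset\A^2_{\Qb}$. Its essential minimum $\ess(C)$ is the infimum of the numbers $t$ such that $\hh\le t$ at infinitely many points of $C(\Qb)$. We call $C$ \emph{special} if it is fixed pointwise by a polynomial involution $\varsigma$ with $\varsigma\circ f^n\circ\varsigma=f^{-n}$ for some $n\ge1$.

Dujardin and Favre \cite{DF} conjectured that only special curves contain infinitely many periodic points. They proved that $\ess(C)>0$ if some conjugate of the Jacobian of $f$ lies off the unit circle. Gauthier and Zhang \cite{GZ} recently proved the conjecture, and over number fields also its Bogomolov form: $\ess(C)>0$ for every curve which is not special. This leaves the quantitative Bogomolov problem, which asks how small $\ess(C)$ can be in terms of the degree. For curves in $\mathbb{G}_m^2$ the conjectures of David--Philippon and Amoroso--David \cite{DP,AD} predict the inverse of the degree. For H\'enon maps we know of no earlier bound with a specified dependence on the degree. We determine the correct order.

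\begin{thm}\label{thm-main}
There is a constant $c=c(f)>0$ such that every curve $C$ which is not special satisfies
\[
 \ess(C)\ \ge\ \frac{c}{\deg C}.
\]
\end{thm}

The heights $\hh^+$ and $\hh^-$ come from adelic line bundles $\Lb{}^+$ and $\Lb{}^-$ on the smooth projective model of $C$. Their arithmetic intersection number $m(C)=\Lb{}^+\cdot\Lb{}^-$ satisfies $m(f(C))=m(C)$, and we will see in Section~\ref{heights} that
\begin{equation}\label{essm}
 \frac{m(C)}{2\deg C}\ \le\ \ess(C)\ \le\ \frac{2\,m(C)}{\deg C}.
\end{equation}
Hence the iterates of a single curve show that Theorem~\ref{thm-main} is optimal. The theorem follows from a lower bound on $m(C)$, which gets stronger when the genus is small. Let $g(C)$ be the geometric genus and put $\delta(C)=\min_{n\in\Z}\deg f^n(C)$.

\begin{thm}\label{thm-gap}
There is a constant $c=c(f)>0$ such that every curve $C$ which is not special satisfies
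\[
 m(C)\ \ge\ c\,\frac{\delta(C)^2}{g(C)+\delta(C)}\ \ge\ c .
\]
\end{thm}

For instance, consider the non-special rational curves that have the least degree in their orbit. Their essential minima are bounded below independently of the degree.

To prove Theorem~\ref{thm-gap} we take a sequence of curves violating it and map each of them to $\A^2\times\A^2$ by $(f^a,f^{-b})$. The exponents are chosen so that the degree of the image exceeds the genus, while the essential minimum of the image is still small. On the one hand, the images then carry measures converging to $\mu\otimes\mu$, where $\mu$ is the equilibrium measure of $f$. On the other hand, they contain many discs of a fixed size. On most of these the Hodge index theorem forces the forward and the backward Green function to have almost proportional Laplacians. In the limit, a slice of the Green current becomes conformally homogeneous on a set of positive measure, and we show that this cannot happen. The argument is by compactness, so it does not compute $c$. It does not assume that $m(C)>0$, and thus it also reproves the Bogomolov statement of \cite{GZ}.

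Several ingredients have appeared before. The bundles $\Lb{}^\pm$ were introduced in \cite{DF}. From \cite{GZ} we take the description of special curves in Lemma~\ref{dense}. That paper also applies the equality case of the Hodge index theorem, together with a theorem of Cantat and Dujardin \cite{CD} of which Lemma~\ref{noline} is a special case. Our construction of discs follows Bedford--Lyubich--Smillie \cite{BLS} and uses Dujardin's device of two projections \cite{Du}. Proposition~\ref{inhom} plays the part that Levin's theorem on symmetries of Julia sets \cite{Lev} plays in the work of Ghioca, Nguyen and Ye \cite{GNY} on split maps.

Dujardin and Favre also asked for bounds on the number of periodic points on a curve in terms of its degree, see \cite[Conjecture~2]{DF}. That conjecture requires some uniformity in $f$, which we do not address. For fixed $f$ we find the exponent of the degree.

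\begin{thm}\label{thm-count}
There are constants $c,c'>0$, depending only on $f$, such that every non-special curve $C$ of degree $D$ satisfies
\[
 \#\bigl\{z\in C(\Qb):\ \hh(z)\le c/D\bigr\}\ \le\ c'D^2\log(2D).
\]
In particular, this bounds the number of periodic points on $C$. For every $D\ge3$ there is a non-special curve of degree $D$ with more than $D^2/2$ periodic points.
\end{thm}

Our last result concerns the analogue for $f$ of the dynamical Mahler measures of \cite{CLMMM}.

\begin{cor}\label{cor-mahler}
Suppose that all $p_i\in\Z[y]$ are monic and that all $J_i=\pm1$. Then there is $c=c(f)>0$ such that every nonzero $P\in\Z[x,y]$ satisfies
\[
 \int\log|P|\,d\mu\ \ge\ c\,n(P),
\]
where $n(P)$ is the number of non-special components of $\{P=0\}$ over $\Qb$, counted with multiplicity.
\end{cor}

Sections~\ref{local} and~\ref{discs} are complex analytic. The first contains the rigidity statement and the second constructs the discs. Section~\ref{heights} supplies the arithmetic. We combine the three in Section~\ref{proofs} to prove Theorems~\ref{thm-main} and~\ref{thm-gap}, and we derive Theorem~\ref{thm-count} and Corollary~\ref{cor-mahler} in Section~\ref{apps}.

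\section{Local properties of the Green functions}\label{local}

In this section and the next we work over $\CC$. We normalize $\ddc$ so that $\ddc\log|z|$ is the Dirac mass at $0$. We write $\|\cdot\|$ for the maximum norm and $\Delta(t,r)$ for the open disc with centre $t$ and radius $r$. Put
\[
 G^\pm=\lim_{n\to\infty}d^{-n}\log^+\|f^{\pm n}\|,\qquad G=\max(G^+,G^-),\qquad \KK^\pm=\{G^\pm=0\}.
\]
The following facts are standard, see \cite{BS,HO}, \cite[\S1]{DF} and \cite[Theorem~C]{Lee}.
\begin{enumerate}
\item[(G1)] The functions $G^\pm$ are continuous, nonnegative and plurisubharmonic, and $G^\pm$ is pluriharmonic outside $\KK^\pm$. We have $G^\pm\circ f=d^{\pm1}G^\pm$, and $G-\log^+\|\cdot\|$ is bounded.
\item[(G2)] The measure $\mu=(\ddc G)^2$ is a probability measure on the compact set $\KK^+\cap\KK^-$.
\item[(G3)] For large $R$ there is a holomorphic function $\varphi$ on $V^+=\{|y|>\max(|x|,R)\}$ with $\log|\varphi|=G^+$ and $\varphi=c_0y+O(1)$, where $c_0\ne0$. The set $\KK^-\setminus V^+$ is bounded.
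\item[(G4)] No algebraic curve is periodic under $f$, and the periodic points are Zariski dense.
\end{enumerate}

For a holomorphic map $\alpha$ from a Riemann surface to $\CC^2$ we set
\[
 \sigma^\pm_\alpha=\ddc(G^\pm\circ\alpha).
\]
By (G1), this measure has no atoms, $G^\pm\circ\alpha$ vanishes on its support, and it depends continuously on $\alpha$. Spaces of holomorphic maps always carry the topology of locally uniform convergence.

The next lemma is contained in \cite[Corollary~2.8]{CD}. The case we need has a short proof.

\begin{lemma}\label{noline}
There is no holomorphic map $\xi\colon\CC\to\KK^-$ with $\supp\sigma^+_\xi=\R$.
\end{lemma}

\begin{proof}
Suppose that $\xi=(\xi_1,\xi_2)$ is such a map. The function $G\circ\xi=G^+\circ\xi$ is nonnegative, harmonic off $\R$ and zero on $\R$. So it equals $c_+\Im z$ on the upper and $-c_-\Im z$ on the lower half plane, where $c_\pm\ge0$ are not both zero. Replacing $z$ by $-z$ if necessary, we assume $c_+>0$. By (G1), $\xi$ is bounded on horizontal strips, and also on the lower half plane if $c_-=0$.

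For large $\Im z$ we have $\xi(z)\in V^+$ and $|\varphi(\xi(z))|=|e^{-ic_+z}|$. Hence $\varphi\circ\xi$ is a constant multiple of $e^{-ic_+z}$ there. If $c_->0$, the same holds with $e^{ic_-z}$ for large $-\Im z$. Now (G3) and Liouville's theorem give
\begin{equation}\label{expsum}
 \xi_2(z)=A_0+A_+e^{-ic_+z}+A_-e^{ic_-z},\qquad A_+\ne0 .
\end{equation}
The map $H_\ell^{-1}\circ f\circ H_\ell$ is again a H\'enon map, and its Green functions are positive multiples of $G^\pm\circ H_\ell$. The second coordinate of $H_\ell^{-1}\circ\xi$ is $\xi_1$, so $\xi_1$ is a finite exponential sum as well. Therefore all polynomials in $\xi_1,\xi_2$ are exponential sums with frequencies in one finitely generated subgroup of $\R$. But \eqref{expsum}, applied to $f^{-n}\circ\xi$, shows that this subgroup contains $d^{-n}c_+$ for all $n\geq 0$. This is impossible.
\end{proof}

Let $\sigma$ be a measure on a disc $U\subset\CC$. We call $t,t'\in U$ \emph{equivalent for $\sigma$} if some germ of a biholomorphism $(\CC,t)\to(\CC,t')$ preserves $\sigma$.

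\begin{prop}\label{inhom}
Let $\alpha\colon U\to\KK^-$ be holomorphic and let $\sigma=\sigma^+_\alpha$. Then every equivalence class for $\sigma$ is a $\sigma$-null set.
\end{prop}

\begin{proof}
Suppose that a class $A$ has positive outer measure. Then $A\subset\supp\sigma$. Fix $t_*\in A$, and choose for each $t\in A$ a germ $h_t$ preserving $\sigma$ with $h_t(t_*)=t$. After replacing $A$ by a subset of positive outer measure, we may assume that all $h_t$ are injective measure preserving maps from one disc around $t_*$ into $U$.

For a disc $O$ with rational centre and radius, let $A_O=\{t\in A: h_t'(t_*)\in O\}$. By the Besicovitch differentiation theorem we can choose $t_0\in A$ with the following two properties:
\begin{enumerate}[(a)]
\item $t_0$ is a $\sigma$-density point of the closure of $A_O$ whenever $t_0\in A_O$;
\item $\liminf_{r\to0}r^{-2}\sigma(\Delta(t_0,r))>0$.
\end{enumerate}

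We first rescale $\alpha$ at $t_0$. Fix a small $r_0>0$, and for $r\le r_0$ let $M(r)$ be the maximum of $G^+\circ\alpha$ on the closure of $\Delta(t_0,r)$. Since $G^+(\alpha(t_0))=0$, Jensen's formula and (b) give $M(r)/r^3\to\infty$ as $r\to0$. Let $r_n$ maximize $M(r)/r^3$ on $[1/n,r_0]$. Then $r_n\to0$, and $M(Rr_n)\le R^3M(r_n)$ for $1\le R\le r_0/r_n$. Choose $k_n\in\Z$ with $1\le d^{k_n}M(r_n)<d$ and put
\[
 \xi_n(z)=f^{k_n}\bigl(\alpha(t_0+r_nz)\bigr)\in\KK^-,\qquad |z|<r_0/r_n .
\]
We have $G(\xi_n(z))\le d\max(1,|z|)^3$. By (G1) and Montel's theorem we may assume that $\xi_n$ converges to a map $\xi\colon\CC\to\KK^-$. The function $v=G^+\circ\xi$ is nonnegative and of polynomial growth, and it satisfies $v(0)=0$ and $\max_{|z|\le1}v\ge1$. So it is not harmonic, and $\tau=\sigma^+_\xi$ is nonzero. The measure $\sigma^+_{\xi_n}$ is a constant multiple of the pullback of $\sigma$ by $z\mapsto t_0+r_nz$, and it converges to $\tau$.

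Next we show that $\tau$ is invariant under translation by any $b\in\supp\tau$. Given $\eps>0$, the disc $\Delta(t_0+r_nb,\eps r_n)$ carries a proportion of $\sigma(\Delta(t_0,(|b|+\eps)r_n))$ which is bounded below for large $n$. By (a) it meets $A_O$ for large $n$, whenever $t_0\in A_O$. Hence there are $t_n\in A$ with
\[
 (t_n-t_0)/r_n\to b,\qquad h_{t_n}'(t_*)\to h_{t_0}'(t_*).
\]
The maps $g_n=h_{t_n}\circ h_{t_0}^{-1}$ are defined and uniformly bounded on a fixed neighbourhood of $t_0$. They preserve $\sigma$ and satisfy $g_n(t_0)=t_n$ and $g_n'(t_0)\to1$. So the maps $z\mapsto(g_n(t_0+r_nz)-t_0)/r_n$ preserve $\sigma^+_{\xi_n}$ and converge locally uniformly to $z\mapsto z+b$. The invariance follows.

Let $\Gamma\subset\CC$ be the closed group of translations preserving $\tau$. The support of $\tau$ is a nonempty $\Gamma$-invariant subset of $\Gamma$, so it equals $\Gamma$. Since $\tau$ has no atoms, $\Gamma$ is not discrete. After a rotation, $\Gamma$ is therefore $\CC$, or $\R+ic\Z$ with $c>0$, or $\R$. The function $v$ vanishes on $\Gamma$ and is harmonic elsewhere. In the first case $v=0$. In the second case $v=0$ by the Phragm\'en--Lindel\"of principle for a strip. The third case is excluded by Lemma~\ref{noline}. This is a contradiction.
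\end{proof}

\begin{defn}
Two holomorphic maps $\alpha,\alpha'\colon U\to\CC^2$ \emph{cross} if the set $\{(t,t')\in U^2:\alpha(t)=\alpha'(t')\}$ has an isolated point.
\end{defn}

Isolated zeros of holomorphic maps $U^2\to\CC^2$ persist under perturbation, so crossing is an open condition on $(\alpha,\alpha')$. If two injective immersions do not cross, then their images have the same germ wherever they meet.

\begin{prop}\label{rigid}
Let $U$ be a disc, let $\kappa>0$ and $i\in\{1,2\}$, and let $S$ be a compact set of pairs $(\alpha,\beta)$ of holomorphic maps $U\to\CC^2$. Suppose that the following hold for all $(\alpha,\beta),(\alpha',\beta')\in S$:
\begin{enumerate}[\upshape (i)]
\item the $i$-th coordinate of $\alpha$ is the identity, and $\alpha(U)\subset\KK^-$;
\item $\sigma^+_\alpha=\kappa\,\sigma^-_\beta\ne0$;
\item $\alpha$ does not cross $\alpha'$, and $\beta$ does not cross $\beta'$.
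\end{enumerate}
Then there is no nonzero finite measure $\Lambda$ on $S$ with
\[
 \int_S(\alpha,\beta)_*\sigma^+_\alpha\ d\Lambda(\alpha,\beta)\ \le\ \mu\otimes\mu .
\]
\end{prop}

\begin{proof}
Suppose that $\Lambda$ exists and pick $(\alpha_0,\beta_0)\in\supp\Lambda$. By (ii), $\beta_0$ is not constant. As $\sigma^+_{\alpha_0}$ has no atoms, its support contains a point at which $\beta_0$ is an immersion. We shrink $U$ to a small disc around this point, and $S$ to a small compact neighbourhood of $(\alpha_0,\beta_0)$ in $S$. The hypotheses are preserved, and now every $\beta$ is an injective immersion.

Let $\nu\ne0$ be the measure on the left hand side and let $\nu_1,\nu_2$ be its marginals. Write $\nu=\Phi\cdot\mu\otimes\mu$, $\nu_1=\Phi_1\mu$ and $\nu_2=\Phi_2\mu$. Then $\Phi(p,q)$ vanishes almost everywhere on the set where $\Phi_1(p)\Phi_2(q)=0$. So $\nu$ is absolutely continuous with respect to $\nu_1\otimes\nu_2$. It is carried by
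\[
 E=\{(\alpha(t),\beta(t)):\ (\alpha,\beta)\in S,\ t\in U\},
\]
a countable union of compact sets. We obtain a contradiction by showing $(\nu_1\otimes\nu_2)(E)=0$. By Fubini's theorem it suffices to prove, for fixed $(\alpha,\beta),(\alpha',\beta')\in S$ and $t\in U$, that
\[
 A=\{t'\in U:\ (\alpha(t),\beta'(t'))\in E\}
\]
is a null set for $\sigma^+_{\alpha'}$.

Let $t'\in A$. There are $(\alpha'',\beta'')\in S$ and $t''\in U$ with $\alpha''(t'')=\alpha(t)$ and $\beta''(t'')=\beta'(t')$. By (i) and (iii) we have $t''=t$ and $\alpha''=\alpha$. By (iii) again, $\beta''=\beta'\circ h$ for a germ of a biholomorphism $h\colon(\CC,t)\to(\CC,t')$. Hence, near $t$,
\[
 h^*\sigma^+_{\alpha'}=\kappa\,h^*\sigma^-_{\beta'}=\kappa\,\sigma^-_{\beta''}=\sigma^+_{\alpha}.
\]
So all points of $A$ are equivalent for $\sigma^+_{\alpha'}$, and Proposition~\ref{inhom} applies.
\end{proof}

\section{Discs on curves of large degree}\label{discs}

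The two lemmas of this section will produce a set $S$ as in Proposition~\ref{rigid}. We fix a smooth function $\psi\colon\CC^2\to[0,1]$ with compact support which equals $1$ on $\supp\mu$. For a disc $U$ we denote by $U_0$ the concentric closed disc of half the radius.

Let $\Sigma$ be a compact Riemann surface, not necessarily connected. Let $\alpha_1,\alpha_2$ be meromorphic functions which are nonconstant on each component, let $\Sigma^\circ$ be the complement of their poles, and put $\alpha=(\alpha_1,\alpha_2)\colon\Sigma^\circ\to\CC^2$. Critical points are counted with multiplicity.

\begin{lemma}\label{sheets}
For every $c_1>0$ there are $c_2>0$ and finitely many triples $(i,U,\mathcal F)$, where $i\in\{1,2\}$, $U$ is a disc and $\mathcal F$ is a compact set of holomorphic maps $U\to\CC^2$, with the following property. Suppose that $M>0$, that the degrees and the numbers of critical points of $\alpha_1$ and $\alpha_2$ are at most $c_1M$, and that
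\[
 \int(\psi\circ\alpha)\,d\sigma^+_\alpha\ \ge\ \tfrac34M .
\]
Then, for one of the triples, there are at least $c_2M$ holomorphic sections $s\colon U\to\Sigma^\circ$ of $\alpha_i$ with disjoint images such that $\alpha\circ s\in\mathcal F$ and $\sigma^+_{\alpha\circ s}(U_0)\ge c_2$.
\end{lemma}

\begin{proof}
Implied constants depend only on $c_1$ and $\psi$. Let $0<\rho\le1$. Choose a smooth partition of unity $(\theta_q)$ on $\CC$, indexed by $q\in\rho\Z[\sqrt{-1}]$, such that $\theta_q$ has compact support in $\Delta(q,\rho)$, first derivatives $O(\rho^{-1})$ and second derivatives $O(\rho^{-2})$.

Mark the critical points of $\alpha_1$ and $\alpha_2$, and the points where one of them takes the value $0$, $1$ or $\infty$. There are $O(M)$ marked points. Call a component $V$ of $\alpha_i^{-1}(\Delta(q,2\rho))$ \emph{bad} if it contains a marked point, and \emph{good} otherwise. By the Riemann--Hurwitz formula, a component of degree $k$ contains at least $k-1$ critical points of $\alpha_i$. Each point of $\CC$ lies in boundedly many of the discs. So the degrees of all bad components add up to $O(M)$. If $W_i$ is the union of the bad components for $\alpha_i$ and $dA$ is the Euclidean area form, we get
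\begin{equation}\label{badarea}
 \int_{W_i}\alpha_i^*dA=O(\rho^2M).
\end{equation}

Define smooth functions with values in $[0,1]$ by
\[
 \chi_i=\sum_q\ \sum_{V\text{ bad}}\mathbf 1_V\cdot(\theta_q\circ\alpha_i),\qquad \chi=(\psi\circ\alpha)\,\chi_1\chi_2 ,
\]
and put $\omega=\alpha_1^*dA+\alpha_2^*dA$. The product rule gives $|\ddc\chi|\le O(\rho^{-2})\,\omega$. The support of $\chi$ is a compact subset of $\Sigma^\circ\cap W_1\cap W_2$, so its $\omega$-area is $O(\rho^2M)$ by \eqref{badarea}. Let $\eps>0$ and choose a smooth function $G_\eps$ on $\CC^2$ with $|G^+-G_\eps|\le\eps$ on $\supp\psi$. Then
\[
 \int\chi\,d\sigma^+_\alpha=\int\chi\,\ddc(G_\eps\circ\alpha)+\int\bigl((G^+-G_\eps)\circ\alpha\bigr)\,\ddc\chi\ \le\ c_\eps\rho^2M+O(\eps M),
\]
where $c_\eps$ depends only on $G_\eps$, $\psi$ and $c_1$. We fix first $\eps$ and then $\rho$ so that the right hand side is at most $M/4$. Since $1-\chi_1\chi_2\le(1-\chi_1)+(1-\chi_2)$, it follows that
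\[
 \sum_{i,q}\ \sum_{V\text{ good}}I_V\ \ge\ \frac M2,\qquad\text{where}\quad I_V=\int_V(\psi\circ\alpha)(\theta_q\circ\alpha_i)\,d\sigma^+_\alpha .
\]
Only a fixed finite set of pairs $(i,q)$ contributes. So one of them contributes a fixed positive multiple of $M$. Let $U=\Delta(q,2\rho)$ for this pair.

A good component $V$ is the image of a section $s\colon U\to\Sigma^\circ$, and $\alpha_{3-i}\circ s$ omits $0$, $1$ and $\infty$. If $I_V\ne0$, then $\alpha(s(U_0))$ meets $\supp\psi$. By Schottky's theorem $\alpha\circ s$ then lies in a compact set $\mathcal F$ depending only on $i$, $U$ and $\psi$. In particular the $I_V$ are uniformly bounded. As there are at most $c_1M$ components, at least $c_2M$ good ones satisfy $I_V\ge c_2$, for a suitable $c_2>0$. Finally, $\sigma^+_{\alpha\circ s}(U_0)\ge I_V$.
\end{proof}

\begin{lemma}\label{normal}
Let $u_n$ and $u_n'$ be continuous nonnegative subharmonic functions on a disc $U$. Suppose that
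\begin{enumerate}[\upshape (i)]
\item the $u_n$ are locally uniformly bounded, and $(\ddc u_n)(U_0)\ge c_2>0$;
\item $u_n'$ vanishes on the support of $\ddc u_n'$;
\item $\ddc u_n-\ddc u_n'=\ddc w_n$ for continuous functions $w_n$ with $\int_Udw_n\wedge d^cw_n\to0$.
\end{enumerate}
Then the $u_n'$ are locally uniformly bounded, and $\ddc u_n-\ddc u_n'\to0$ as distributions.
\end{lemma}

\begin{proof}
We normalize $w_n$ to have mean zero. Then $w_n\to0$ in the Sobolev space $H^1(U)$, which proves the second claim. Locally bounded families of subharmonic functions are bounded in $H^1_{\mathrm{loc}}$, so $v_n=u_n-w_n$ is bounded in $H^1_{\mathrm{loc}}(U)$. The function $h_n=u_n'-v_n$ is harmonic and satisfies $h_n\ge-v_n$. By the mean value property, the $h_n$ are locally uniformly bounded below.

Let $\phi\ge0$ be a test function on $U$ which equals $1$ on $U_0$. By (ii),
\[
 0=\int\phi\,u_n'\,\ddc u_n'=\int\phi\,h_n\,\ddc u_n'-\int d(\phi v_n)\wedge d^cv_n .
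\]
The last integral is bounded, and $\int\phi\,\ddc u_n'\ge c_2-o(1)$. Hence the minimum of $h_n$ on $\supp\phi$ is bounded above. By Harnack's inequality the $h_n$ are locally uniformly bounded. So the $u_n'$ are bounded in $L^1_{\mathrm{loc}}$, and the submean inequality finishes the proof.
\end{proof}

\section{Heights and intersections}\label{heights}

We use adelic line bundles in the sense of Zhang \cite{Zh}, with heights and intersection numbers normalized to be independent of the ground field. A place $v$ of a number field $K'$ has weight $n_v=[K'_v:\Q_v]/[K':\Q]$. We call a semipositive adelic line bundle \emph{nef} if its height function is nonnegative. Intersection numbers of nef bundles are nonnegative. We need three theorems.
\begin{enumerate}
\item[(H1)] (Zhang \cite[Theorem~1.10]{Zh}.) Let $\overline M$ be nef and $M$ ample on a projective variety of dimension $n$, and let $e$ be the essential minimum of $h_{\overline M}$. Then $e\le\overline M{}^{n+1}/\deg M\le(n+1)e$.
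\item[(H2)] (Yuan \cite{Yu}.) Suppose in addition that $\overline M{}^{n+1}=0$. Let $(z_j)$ be a sequence of algebraic points with $h_{\overline M}(z_j)\to0$ which has only finitely many terms in each proper subvariety. Then, at every archimedean place, the uniform measures on the Galois orbits of the $z_j$ converge to $c_1(\overline M)^n/\deg M$.
\item[(H3)] (Faltings--Hriljac, see \cite{YZ} for adelic metrics.) An integrable adelic line bundle of degree zero on a smooth projective curve has nonpositive self-intersection.
\end{enumerate}

The functions $G_v^\pm$ and $G_v$ are defined at every place $v$ as in Section~\ref{local}. They satisfy $G_v^\pm\circ f=d^{\pm1}G^\pm_v$ and $\hh^\pm=\sum_vn_vG^\pm_v$, and
\begin{equation}\label{Glog}
 \bigl|G_v-\log^+\|\cdot\|_v\bigr|\le c_v
\end{equation}
with $c_v=0$ for almost all $v$, see \cite{Ka}. The $G_v$ define a semipositive adelic metric on $\mathcal O_{\PP^2}(1)$, see \cite{Lee}, and we denote the resulting bundle by $\Lb$. By \eqref{Glog} it is the uniform limit of $d^{-n}$ times the pullback of the Weil metric under the morphism
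\begin{equation}\label{phin}
 (1:f^n:f^{-n})\colon\PP^2\to\PP^4 .
\end{equation}
So $\Lb$ is nef. We have $h_{\Lb}\le\hh$ on $\A^2$, and therefore $\Lb{}^3=0$ by (G4) and (H1).

For a curve $C$ we write $\Lb{}^2\cdot C$ for the height of its closure in $\PP^2$. For a nonzero polynomial $Q\in\Qb[x,y]$ of degree at most $k$ we put
\[
 \|Q\|_{k,v}=\sup|Q|_v\,e^{-kG_v},\qquad h_k(Q)=\sum_vn_v\log\|Q\|_{k,v}.
\]

\begin{lemma}\label{supnorm}
If $Q$ vanishes to order at least $j$ along $C$, then $j\,(\Lb{}^2\cdot C)\le h_k(Q)$.
\end{lemma}

\begin{proof}
View $Q$ as a section of $\mathcal O(k)$. As $\Lb{}^3=0$, the induction formula of \cite{CT} reads
\begin{equation}\label{induction}
 \Lb{}^2\cdot\operatorname{div}(Q)=\sum_vn_v\int\log\bigl(|Q|_ve^{-kG_v}\bigr)\,c_1(\Lb)_v^2 .
\end{equation}
The measures on the right have mass one, and each component of $\operatorname{div}(Q)$ has nonnegative height.
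\end{proof}

Let $X$ be the smooth projective model of a curve $C$ and let $\iota\colon X\to\PP^2$ be the natural map. By \cite[Proposition~1.16]{DF}, see also \cite[\S3]{GZ}, the functions $G_v^\pm\circ\iota$ are the Green functions of semipositive adelic metrics on $\Q$-divisors $D^\pm$. Both divisors are effective, and their support is the whole preimage of the line at infinity. We denote the resulting adelic $\Q$-line bundles by $\Lb{}^\pm$. On the affine part their height functions are $\hh^\pm\circ\iota$.

\begin{defn}
We set $d_\pm=\deg D^\pm>0$ and $m(C)=\Lb{}^+\cdot\Lb{}^-$.
\end{defn}

Replacing $C$ by $f^n(C)$ multiplies $\Lb{}^\pm$ by $d^{\pm n}$. So $m(C)$ and $d_+d_-$ depend only on the orbit of $C$. Since $G=\max(G^+,G^-)$, the pullback of the line at infinity is $\max(D^+,D^-)$, and thus
\begin{equation}\label{degrees}
 \max(d_+,d_-)\le\deg C\le d_++d_- .
\end{equation}
Some curve in the orbit has $1/d\le d_+/d_-\le d$. Together with the genus formula, this gives
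\begin{equation}\label{delta}
 d_+d_-\le\delta(C)^2\le4d\,d_+d_-,\qquad g(C)+\delta(C)\le\delta(C)^2 .
\end{equation}

\begin{lemma}\label{isotropic}
The bundles $\Lb{}^\pm$ are nef and satisfy $(\Lb{}^\pm)^2=0$. We have $0\le m(C)\le\Lb{}^2\cdot C$, and \eqref{essm} holds.
\end{lemma}

\begin{proof}
The nef bundle $d^{-n}(f^n\circ\iota)^*\Lb$ has Green functions $\max(G_v^+,d^{-2n}G_v^-)\circ\iota$. Since $D^+$ and $D^-$ have the same support, we have $G_v^-\le bG_v^++b_v$ on $C$, for constants $b$ and $b_v$ with $b_v=0$ for almost all $v$. So these bundles converge uniformly to $\Lb{}^+$, which is therefore nef.

Let $P$ be an equation of $C$, of degree $D$. Since $G_v\circ f^{-n}\le d^nG_v$, Lemma~\ref{supnorm} gives
\[
 \Lb{}^2\cdot f^n(C)\le h_{d^nD}(P\circ f^{-n})\le h_D(P).
\]
Hence $(\Lb{}^+)^2=\lim d^{-2n}\,\Lb{}^2\cdot f^n(C)=0$. The same argument applies to $\Lb{}^-$.

The differences $\iota^*\Lb-\Lb{}^\pm$ are effective, so $0\le\Lb{}^+\cdot\Lb{}^-\le\Lb{}^+\cdot\iota^*\Lb\le\Lb{}^2\cdot C$. Finally $(\Lb{}^++\Lb{}^-)^2=2m(C)$, so \eqref{essm} follows from (H1) and \eqref{degrees}.
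\end{proof}

Let $K'\supset K$ be a number field over which $C$ is defined, and let $r=[K':K]$. Let $\Sigma$ be the disjoint union of the $r$ Riemann surfaces obtained from $X$ through the $K$-embeddings $K'\to\CC$. Each point of $X(\Qb)$ has a finite set of conjugates over $K$ in $\Sigma$. The curvature of $\Lb{}^\pm$ on $\Sigma$ is $\sigma^\pm_\iota$, and it has mass $rd_\pm$. The next lemma draws two consequences from the size of $m(C)$.

\begin{lemma}\label{two}
Put $\vartheta=m(C)/(d_+d_-)$.
\begin{enumerate}[\upshape (i)]
\item There is a continuous function $w$ on $\Sigma$ with
\[
 \ddc w=\frac{\sigma^+_\iota}{d_+}-\frac{\sigma^-_\iota}{d_-},\qquad \int_\Sigma dw\wedge d^cw\le2[K:\Q]\,r\,\vartheta .
\]
\item There are distinct points $p_n\in X(\Qb)$ such that $\hh^+(\iota(p_n))\to0$ and $\limsup\hh^-(\iota(p_n))\le2d_-\vartheta$. The uniform measures on their conjugates converge to $\sigma^+_\iota/(rd_+)$.
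\end{enumerate}
\end{lemma}

\begin{proof}
The bundles $\overline A=\Lb{}^+/d_+$ and $\overline B=\Lb{}^-/d_-$ are nef of degree one, with $\overline A{}^2=\overline B{}^2=0$ and $\overline A\cdot\overline B=\vartheta$.

(i) For each embedding $\tau\colon K'\to\CC$ let $w_\tau$ be a potential for the curvature of $\overline A-\overline B$, chosen compatibly with complex conjugation. It is continuous. Let $\overline M$ be obtained from $\overline A-\overline B$ by using the $w_\tau$ to make all archimedean metrics flat. Then
\[
 -2\vartheta=(\overline A-\overline B)^2=\overline M{}^2-\frac1{[K':\Q]}\sum_\tau\int dw_\tau\wedge d^cw_\tau ,
\]
and $\overline M{}^2\le0$ by (H3). It remains to keep only the embeddings that fix $K$.

(ii) By (H1), the essential minimum of $\overline A+\frac1n\overline B$ is at most $2\vartheta/n$. So we can choose distinct points $p_n$ in the affine part with $h_{\overline A}(p_n)+\frac1nh_{\overline B}(p_n)\le2\vartheta/n+1/n^2$. Both heights are nonnegative, which gives the two estimates. The last claim is (H2) for $\overline A$.
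\end{proof}

\section{Proofs of Theorem~\ref{thm-main} and Theorem~\ref{thm-gap}}\label{proofs}

Let $F=f\times f^{-1}$, acting on $\A^4=\A^2\times\A^2$. For a curve $C$ and integers $a,b$ we put
\[
 Z(C,a,b)=\{(f^a(p),f^{-b}(p)):\ p\in C\}\subset\A^4 .
\]
Then $F^s(Z(C,a,b))=Z(C,a+s,b+s)$. The following lemma is due to Gauthier and Zhang \cite[\S2]{GZ}. We include a proof.

\begin{lemma}\label{dense}
If $Z(C,a,b)$ lies in a proper closed subset $Y\subset\A^4$ with $F(Y)=Y$, then $C$ is special.
\end{lemma}

\begin{proof}
As $f^a\times f^{-b}$ commutes with $F$, we may assume $a=b=0$. We replace $Y$ by an irreducible component containing $Z(C,0,0)$, so that $F^n(Y)=Y$ for some $n\ge1$. By (G4), both projections $Y\to\A^2$ are dominant. If $\dim Y=3$, then the fibre over a general periodic point is a periodic curve, contrary to (G4). So $Y$ is a surface.

Let $\pi\colon Y\to\A^2$ be one of the projections. The largest open set over which $\pi$ is finite \'etale is nonempty and invariant under $f^n$. By (G4) its complement is finite, so it is simply connected and $\pi$ is an isomorphism over it. Since $Y$ is affine, the inverse extends to $\A^2$, and $\pi$ is an isomorphism. Thus $Y$ is the graph of an automorphism $\varsigma$ which fixes $C$ pointwise and satisfies $\varsigma\circ f^n=f^{-n}\circ\varsigma$. Its square commutes with $f^n$, so it fixes the infinitely many curves $f^{kn}(C)$ pointwise. Hence $\varsigma^2$ is the identity.
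\end{proof}

To a triple $(C,a,b)$ we attach the numbers
\[
 N=d^ad_+,\qquad N'=d^bd_-,\qquad \kappa=N/N',\qquad \eta=\frac{N\,m(C)}{d_+d_-}.
\]
We also fix an enumeration $Q_1,Q_2,\dots$ of the nonzero polynomials on $\A^4$ over $\Qb$.

\begin{lemma}\label{sequence}
Suppose that Theorem~\ref{thm-gap} is false. Then there are triples $(C_j,a_j,b_j)$ such that
\begin{enumerate}[\upshape (i)]
\item $1/d\le\kappa_j\le d$ and $g(C_j)\le N_j$;
\item $\eta_j\to0$, $\delta(C_j)/N_j\to0$ and $a_j+b_j\to\infty$;
\item $Q_1\cdots Q_j$ does not vanish identically on $Z_j=Z(C_j,a_j,b_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second inequality of Theorem~\ref{thm-gap} holds by \eqref{delta}. So there are non-special curves $C_j$, not necessarily distinct, whose invariants satisfy $\eps_j=m(C_j)(g_j+\delta_j)/\delta_j^2\to0$. Choose $\lambda_j\ge1$ with $\lambda_j\to\infty$ and $\lambda_j\eps_j\to0$. Then choose $a_j,b_j\in\Z$ such that
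\[
 \lambda_j(g_j+\delta_j)\le N_j,\,N_j'<d\lambda_j(g_j+\delta_j).
\]
By \eqref{delta} we have $\eta_j\le4d^2\lambda_j\eps_j$ and $d^{a_j+b_j}\ge N_jN_j'/\delta_j^2\ge\lambda_j^2$. So (i) and (ii) hold.

Let $I$ be the ideal of those polynomials $Q$ such that, for each $s\ge0$, $Q$ vanishes on $F^s(Z_j)$ for all but finitely many $j$. Let $Y$ be its zero set. If $Q\in I$, then $Q\circ F\in I$, so $F(Y)\subset Y$. The decreasing chain of closed sets $F^n(Y)$ stabilizes, and hence $F(Y)=Y$. As $I$ is finitely generated, $Y$ contains $Z_j$ for large $j$. Lemma~\ref{dense} now shows that $I=0$.

So for each $k$ there is $s\ge0$ such that $Q_1\cdots Q_k$ does not vanish identically on $F^s(Z_j)$ for infinitely many $j$. Passing from $(C_j,a_j,b_j)$ to $(C_j,a_j+s,b_j+s)$ multiplies $N_j$, $N'_j$ and $\eta_j$ by $d^s$. We choose such a $j\ge k$ with $d^s\eta_j\le1/k$, and take the shifted triple as the $k$-th term of a new sequence. This sequence satisfies (i), (ii) and (iii).
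\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
Suppose that the theorem is false and take a sequence as in Lemma~\ref{sequence}. We only consider large $j$, and we often drop this index. Let $\Sigma$ and $r$ be attached to $C_j$ as in Section~\ref{heights}, let $\Sigma^\circ\subset\Sigma$ be the affine part, and put
\[
 M=rN,\qquad \alpha=f^a\circ\iota,\qquad\beta=f^{-b}\circ\iota,\qquad u=G^+\circ\alpha,\qquad u'=\kappa\,G^-\circ\beta .
\]
Then $\ddc u=N\sigma^+_\iota/d_+$ and $\ddc u'=N\sigma^-_\iota/d_-$. Multiplying the function of Lemma~\ref{two}(i) by $N$, we obtain a continuous function $w$ with
\begin{equation}\label{energy}
 \ddc w=\ddc u-\ddc u',\qquad\int_\Sigma dw\wedge d^cw\le2[K:\Q]\,\eta\,M .
\end{equation}
We also have
\begin{equation}\label{other}
 G^-\circ\alpha=d^{-a-b}\kappa^{-1}u',\qquad G^+\circ\beta=d^{-a-b}u .
\end{equation}

\emph{Step 1: The probability measures $\nu_j=M^{-1}(\alpha,\beta)_*\sigma^+_\alpha$ converge to $\mu\otimes\mu$.}
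Let $p_n$ be the points of Lemma~\ref{two}(ii). Since $a+b\ge0$, we have
\[
 \hh(\alpha(p_n))+\hh(\beta(p_n))\le2d^a\,\hh^+(\iota(p_n))+2d^b\,\hh^-(\iota(p_n)),
\]
and the upper limit of the right hand side is at most $4N'\vartheta\le4d\eta$. We let $z_j=(\alpha(p_n),\beta(p_n))$, where $n$ is so large that three conditions hold. First, the sum of the two canonical heights is at most $4d\eta_j+1/j$. Second, $(Q_1\cdots Q_j)(z_j)\ne0$. Third, the uniform measure on the conjugates of $z_j$ over $K$ is within $1/j$ of $\nu_j$, for a fixed metric defining the weak topology of probability measures on $\PP^2(\CC)\times\PP^2(\CC)$.

The bundle $\mathrm{pr}_1^*\Lb+\mathrm{pr}_2^*\Lb$ on $\PP^2\times\PP^2$ is ample and nef. Its top self-intersection is zero, and its normalized curvature measure is $\mu\otimes\mu$. Applying (H2) to the points $z_j$ proves the claim.

\emph{Step 2: Discs.}
By \eqref{degrees} we have $N\le\deg f^a(C)\le(1+d)N$, and $N\to\infty$. So the coordinates of $\alpha$ are nonconstant on every component of $\Sigma$ and have degree $O(M)$. As $g(C)\le N$, they have $O(M)$ critical points. By Step~1, $M^{-1}\int(\psi\circ\alpha)\,d\sigma^+_\alpha\to1$. Hence Lemma~\ref{sheets} applies. After passing to a subsequence, the triple $(i,U,\mathcal F)$ is independent of $j$, and $\kappa_j$ converges to some $\kappa_\infty>0$.

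The sections $s$ given by the lemma have disjoint images. By \eqref{energy}, at least half of them satisfy
\[
 \int_Ud(w\circ s)\wedge d^c(w\circ s)\le4[K:\Q]\,\eta/c_2 .
\]
Let $\mathcal S_j$ be the set of these sections. Its cardinality lies between $c_2M/2$ and $c_1M$. List the elements of all the $\mathcal S_j$ in a single sequence, and apply Lemma~\ref{normal} to the functions $u\circ s$ and $u'\circ s$. It shows that the $u'\circ s$ are locally uniformly bounded. By \eqref{other} and (G1), so are the maps $\beta\circ s$.

Let $\Lambda_j$ be $1/M$ times the sum of the Dirac masses at the pairs $(\alpha\circ s,\beta\circ s)$ for $s\in\mathcal S_j$. These measures live on one compact set. After passing to a subsequence, they converge to a nonzero finite measure $\Lambda$. Let $S$ be its support.

\emph{Step 3: The set $S$ satisfies the hypotheses of Proposition~\ref{rigid}.}
Every $(\tilde\alpha,\tilde\beta)\in S$ is a limit of pairs $(\alpha\circ s,\beta\circ s)$ with $s\in\mathcal S_j$ and $j\to\infty$. So the $i$-th coordinate of $\tilde\alpha$ is the identity, and $G^-\circ\tilde\alpha=0$ by \eqref{other}. Lemma~\ref{normal} gives $\sigma^+_{\tilde\alpha}=\kappa_\infty\sigma^-_{\tilde\beta}$, and this measure has mass at least $c_2$ on the compact set $U_0$. This proves (i) and (ii).

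For (iii), consider the set $R=\{(p,p')\in\Sigma^\circ\times\Sigma^\circ:\iota(p)=\iota(p')\}$. It does not change if $\iota$ is replaced by $f^n\circ\iota$. To count its isolated points we may therefore assume that $\deg C=\delta(C)=\delta$. Two components of $\Sigma$ with different images contribute at most $\delta^2$ points, by B\'ezout's theorem. If the images agree, the isolated points correspond to ordered pairs of distinct branches through a singular point. By the genus formula there are at most $(\delta-1)(\delta-2)$ of these. So $R$ has at most $r^2\delta^2$ isolated points.

If $\alpha\circ s$ crosses $\alpha\circ s'$, or $\beta\circ s$ crosses $\beta\circ s'$, then $s(U)\times s'(U)$ contains one of these points. Thus $\Lambda_j\otimes\Lambda_j$ gives mass at most $\delta^2/N^2$ to the open set of pairs violating (iii). This bound tends to zero. So that open set is null for $\Lambda\otimes\Lambda$, and it does not meet $S\times S$.

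\emph{Step 4: Conclusion.}
Let $\phi\colon U\to[0,1]$ and $\Phi\colon\CC^4\to[0,\infty)$ be continuous with compact support. As the sections have disjoint images,
\[
 \int\Bigl(\int_U\phi\cdot\Phi(\tilde\alpha,\tilde\beta)\,d\sigma^+_{\tilde\alpha}\Bigr)\,d\Lambda_j(\tilde\alpha,\tilde\beta)\ \le\ \int\Phi\,d\nu_j .
\]
The inner integral is continuous in $(\tilde\alpha,\tilde\beta)$. We let $j\to\infty$, using Step~1, and then let $\phi$ increase to $1$. This gives $\int(\tilde\alpha,\tilde\beta)_*\sigma^+_{\tilde\alpha}\,d\Lambda\le\mu\otimes\mu$, which contradicts Proposition~\ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Combine Theorem~\ref{thm-gap} with \eqref{essm}.
\end{proof}

\begin{rk}\label{optimal}
Involutions of $\A^2$ are linearizable, so special curves are rational. Let $C$ be any curve of positive genus. Then no $f^n(C)$ is special, $\deg f^n(C)\to\infty$ by \eqref{degrees}, and $\ess(f^n(C))\le2m(C)/\deg f^n(C)$ by \eqref{essm}. So the order of the bound in Theorem~\ref{thm-main} cannot be improved for any $f$.
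\end{rk}

\section{Applications}\label{apps}

\subsection{Periodic points and small points}

We show that a curve with many small points has small $m(C)$. This is a quantitative form of Zhang's inequality, and we prove it with an auxiliary polynomial, as is done for tori in \cite{AD,AV}. For polarized endomorphisms an inequality of this kind is due to Mavraki and Yap \cite{MY}.

We use the absolute Siegel lemma in the following form, which rests on Zhang's inequality, see \cite[Lemme~4.7]{DP}. Consider at most $l$ homogeneous linear equations over $\Qb$ in $q>l$ unknowns, each of Euclidean height at most $H$. Then there is a nonzero solution of height at most $lH/(q-l)+\log q$.

\begin{lemma}\label{modulus}
There are constants $b_v\ge0$, indexed by the places of $K$ and almost all zero, with the following property. If $s\ge0$ is an integer and $z,z'$ are points over $\CC_v$ with $\|z'-z\|_v\le e^{-sb_v}$, then $G_v(z')\le G_v(z)+b_vd^{-s}$.
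\end{lemma}

\begin{proof}
Put $R_k=\exp(d^kG_v(z))$, so that $\|f^k(z)\|_v\le e^{c_v}R_k$ by \eqref{Glog}. Since $f$ has degree $d$, there is a constant $b_v$, zero for almost all $v$, such that $\|p-f^k(z)\|_v\le R_k$ implies
\[
 \|f(p)-f^{k+1}(z)\|_v\le e^{b_v}R_k^{d-1}\|p-f^k(z)\|_v .
\]
By induction, $\|f^k(z')-f^k(z)\|_v\le e^{-(s-k)b_v}R_k$ for $0\le k\le s$. Taking $k=s$, using \eqref{Glog} and enlarging $b_v$, we get $G_v(f^s(z'))\le d^sG_v(z)+b_v$. The same argument applies to $f^{-1}$. Finally, $d^sG_v=\max(G_v\circ f^s,G_v\circ f^{-s})$.
\end{proof}

\begin{prop}\label{siegel}
There is $c_3=c_3(f)$ with the following property. If a curve $C$ of degree $D$ has $n\ge16D^2$ smooth points with $\hh\le h_0$, then
\[
 m(C)\le16Dh_0+c_3\,\frac{D^2\log n}{n}.
\]
\end{prop}

\begin{proof}
Let $s$ be the least integer with $d^s\ge n^2$. Let $T$ be a large multiple of $2D$ and put $k=nT/(2D)$. Then $s=O(\log n)$ and $kd^{-s}\le T/n$. Here and below, implied constants depend only on $f$, and $o(T)$ refers to $T\to\infty$ with all other data fixed.

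The five forms of degree $d^s$ that define the morphism \eqref{phin} for $f^{\pm s}$ have no common zero. So the homogeneous coordinate ring of $\PP^2$ is a finite module over the subring they generate. Hence the polynomials of degree at most $k$ have a basis $P_1,\dots,P_q$ in which each element is the product of one of finitely many fixed polynomials and at most $kd^{-s}$ coordinates of $f^{\pm s}$. By \eqref{Glog},
\[
 \sum_vn_v\log\max_i\|P_i\|_{k,v}\le O(kd^{-s})+o(T).
\]

We look for a nonzero linear combination $Q$ of the $P_i$ which vanishes to order at least $T$ at the $n$ given points. This means at most $nT^2$ equations in $q\ge k^2/2$ unknowns. The coefficients of an equation are Taylor coefficients of the $P_i$, of order less than $T$, at one of the points $z$. By Lemma~\ref{modulus} and Cauchy's estimate on the polydisc of radius $e^{-sb_v}$, their $v$-adic absolute values are at most
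\[
 \exp\bigl(Tsb_v+kG_v(z)+kb_vd^{-s}\bigr)\max_i\|P_i\|_{k,v}.
\]
So each equation has height at most $H=kh_0+O(T\log n)+o(T)$. Since $nT^2/q\le8D^2/n\le1/2$, Siegel's lemma gives a solution with
\[
 h_k(Q)\le\frac{16D^2}{n}H+O(kd^{-s})+o(T)=8DTh_0+O\Bigl(\frac{TD^2\log n}{n}\Bigr)+o(T).
\]

Write $Q=P^jQ'$, where $P$ is an equation of $C$ and $P\nmid Q'$. The given points are smooth on $C$, so $Q'$ vanishes there to order at least $T-j$. B\'ezout's theorem gives $n(T-j)\le kD=nT/2$, that is, $j\ge T/2$. By Lemmas~\ref{supnorm} and~\ref{isotropic} we have $Tm(C)/2\le h_k(Q)$. Now divide by $T$ and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
By Theorem~\ref{thm-gap} we have $m(C)\ge c_4$ for some $c_4=c_4(f)>0$. Put $h_0=c_4/(32D)$. If $C$ has $n\ge16D^2$ smooth points with $\hh\le h_0$, then Proposition~\ref{siegel} gives $n/\log n\le2c_3D^2/c_4$. Hence $n=O(D^2\log 2D)$. There are fewer than $D^2$ singular points, so the upper bound follows.

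A general tuple of $D(D+3)/2$ points of $\A^2$ lies on a smooth projective curve of degree $D$. By (G4) we can choose such a tuple consisting of distinct periodic points. For $D\ge3$ the curve has positive genus, so it is not special.
\end{proof}

We do not know whether the factor $\log(2D)$ is necessary.

\subsection{Mahler measures}

\begin{proof}[Proof of Corollary~\ref{cor-mahler}]
Under our assumptions, $G_p=\log^+\|\cdot\|_p$ for every prime $p$. So $c_1(\Lb)_p^2$ is the Dirac mass at the Gauss point. Apply \eqref{induction} to $P$ with $k=\deg P$. The term at $p$ is the logarithm of the Gauss norm of $P$, which is at most zero. By (G2), the archimedean term is $\int\log|P|\,d\mu$. Hence
\[
 \int\log|P|\,d\mu\ \ge\ \Lb{}^2\cdot\operatorname{div}(P).
\]
Every component of $\operatorname{div}(P)$ contributes a nonnegative amount to the right hand side. By Lemma~\ref{isotropic} and Theorem~\ref{thm-gap}, every non-special component contributes at least $c$.
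\end{proof}

\end{document}
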